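\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Planted}{\mathcal{P}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\LS}{\mathrm{LoSt}}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Var}{Var}

\title{Local Statistics, Barrier Potentials, and Robust Community Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

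\begin{document}
\maketitle

\begin{abstract}
Banks, Mohanty, and Raghavendra proved that a constant level of their Local Statistics SDP hierarchy distinguishes a sparse stochastic block model from an Erd\H{o}s--R\'enyi graph everywhere above the Kesten--Stigum threshold, even after an adversary edits a linear number of edges. We give a short, self-contained proof of this theorem for all block model parameters.

Their proof, like later work on robust community detection at the threshold, rests on a spectral bound for non-backtracking walks obtained by the trace method. We use no such bound. We insert the edges of the random graph one at a time, discard a few of them, and follow one potential function of the inverse Bethe Hessian. The threshold comes out of a single-step variance computation.
\end{abstract}

\tableofcontents

\section{Introduction}

The sparse stochastic block model hides a partition of the vertices in a random graph of constant average degree. Decelle et al.\ \cite{DKMZ11} predicted that efficient algorithms can notice the partition precisely when the degree exceeds the \emph{Kesten--Stigum threshold}, and algorithms reaching that point were found in \cite{Mas14,MNS18,BLM18}. Those algorithms count walks of logarithmic length, and a few well-placed edges can distort such counts badly.

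Banks, Mohanty, and Raghavendra \cite{BMR21} showed that the threshold can be reached robustly. Their semidefinite program asks whether the input graph admits a pseudodistribution on labellings under which each small labelled subgraph appears about as often as the model predicts. On a block model the hidden labelling is a solution. The difficulty is to rule out every solution on an Erd\H{o}s--R\'enyi graph. For this they delete the vertices that have large neighborhoods or lie on short cycles, and bound a high trace moment of a centered non-backtracking matrix. This requires a delicate encoding of closed walks, and a separate analysis of the correlations created by the deletion.

Our starting point is that robustness can help the analysis. A robust certificate tolerates $o(n)$ changes to the graph, so it is enough to prove a spectral bound for \emph{some} graph near the random one. We are free to build that graph ourselves, by looking at the random edges in turn and refusing any that might spoil the bound. The bound then holds by construction, and we only have to show that refusals are rare.

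\section{Main Results}

We first fix the problem, the model, and the algorithm, all of which are those of \cite{BMR21}. Write $G\approx_\rho\widetilde G$ if two graphs on $[n]$ differ in at most $\rho n$ edges.

\begin{definition}[Detection and Robustness]
A test \emph{solves the detection problem} for two sequences $\Planted,\Null$ of distributions on graphs if, with probability $1-o(1)$, it accepts $\bG\sim\Planted$ and rejects $\bG\sim\Null$. It does so \emph{$\rho$-robustly} if, with probability $1-o(1)$ in each case, it gives the correct answer on every $\widetilde G\approx_\rho\bG$.
\end{definition}

\paragraph{The Stochastic Block Model}
The parameters are an average degree $d$, a number of groups $k$, a positive probability vector $\pi\in\mathbb R^k$, and a symmetric nonnegative $k\times k$ matrix $M$ for which $M\pi$ is the all-ones vector. The vertices receive independent labels with law $\pi$, and $\bx_{u,i}$ indicates that $u$ has label $i$. Given the labels, each pair of vertices with labels $i,j$ is joined independently with probability $M_{i,j}d/n$. The case $k=1$ is $\mathcal G(n,d/n)$. The matrix $T\triangleq M\Diag(\pi)$ is stochastic and reversible with respect to $\pi$. Its eigenvalues are thus real, and we order them as $1=\lambda_1\ge|\lambda_2|\ge\cdots$. The Kesten--Stigum threshold is $d_{\mathrm{KS}}\triangleq\lambda_2^{-2}\ge1$.

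\paragraph{The Local Statistics SDP}
A \emph{partially labelled graph} is a triple $(H,S,\tau)$ with $S\subset V(H)$ and $\tau:S\to[k]$. Let $c(H)$ be the number of components of $H$, and let $\chi(H)=|V(H)|-|E(H)|\le c(H)$. Write $\Emb(H,G)$ for the set of \emph{embeddings}, or injective homomorphisms, of $H$ into $G$, and define
\[
p_{H,S,\tau}(G,x)\triangleq\sum_{\varphi\in\Emb(H,G)}\prod_{a\in S}x_{\varphi(a),\tau(a)},
\qquad
L_{H,S,\tau}\triangleq\sum_{\hat\tau}\prod_{a\in V(H)}\pi(\hat\tau(a))\prod_{ab\in E(H)}M_{\hat\tau(a),\hat\tau(b)},
\]
where $\hat\tau:V(H)\to[k]$ ranges over the extensions of $\tau$. A \emph{pseudoexpectation} is a linear functional $\pE$ on polynomials of degree at most two in the $x_{u,i}$ such that, for all $u,i$ and all affine $q$,
\[
\pE\,1=1,\qquad \pE\,q^2\ge0,\qquad \pE\,x_{u,i}^2=\pE\,x_{u,i},\qquad \pE\Big[q\cdot\Big(\sum_j x_{u,j}-1\Big)\Big]=0.
\]
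These give $\sum_i\pE\,x_{u,i}^2=1$, so by Cauchy--Schwarz $\pE$ maps every monomial into $[-1,1]$.

\begin{definition}
The $\LS(2,D)$ SDP with error tolerance $\delta$, on input $G$, asks for a pseudoexpectation satisfying
\begin{equation}\label{eq:sdp}
\pE\,p_{H,S,\tau}(G,x)=d^{|E(H)|}L_{H,S,\tau}\,n^{\chi(H)}\pm\delta n^{c(H)}
\end{equation}
for each of the finitely many $(H,S,\tau)$ with $|S|\le2$, $|E(H)|\le D$, and no isolated vertex outside $S$. As a test, it accepts when it is feasible.
\end{definition}

To \emph{trim} a graph at $B$ is to delete every edge incident to a vertex of degree greater than $B$. As in \cite{BMR21}, the robust form of the test trims its input at a constant before running the SDP. We give a new proof of their main theorem.

\begin{theorem}[Banks, Mohanty, and Raghavendra]\label{thm:main}
Let $\Null=\mathcal G(n,d/n)$, and let $\Planted$ be the block model with parameters $(d,k,M,\pi)$, where $d>d_{\mathrm{KS}}$. There are constants $D,B\in\mathbb N$ and $\delta,\rho>0$ such that the $\LS(2,D)$ SDP with error tolerance $\delta$ solves the detection problem, and does so $\rho$-robustly when its input is trimmed at $B$.
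\end{theorem}

Only one global property of the null model is needed. For a graph $G$ with adjacency matrix $A_G$ and diagonal degree matrix $\Delta_G$, and a real $t$ with $|t|<1$, the \emph{Bethe Hessian} is
\[
\cH_G\triangleq\frac{I-tA_G+t^2(\Delta_G-I)}{1-t^2}.
\]
Below, $\J$ is the all-ones matrix.

\begin{theorem}\label{thm:psd}
Fix $d\ge1$, $\epsilon>0$, and a real $t$ with $dt^2<1$. With probability $1-o(1)$, the graph $\bG\sim\mathcal G(n,d/n)$ differs in at most $4n^{3/4}$ edges from a graph $F$ satisfying
\begin{equation}\label{eq:good}
\cH_F+\epsilon I+\tfrac dn\J\succeq0.
\end{equation}
\end{theorem}

Both proofs use only linear algebra and textbook probability. The paper \cite{BMR21} also treats a degree-regular model, by a separate argument based on Friedman's theorem, and proves lower bounds below the threshold. We do not revisit those results.

\paragraph{Future Work}
The proof of Theorem~\ref{thm:psd} relies on each new edge being uniformly distributed. A version for the configuration model, where the law of the next edge depends on the past, would remove Friedman's theorem from the degree-regular case as well.

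\paragraph{Related Work.}
Saade, Krzakala, and Zdeborov\'a \cite{SKZ14} introduced the Bethe Hessian to community detection, and Fan and Montanari \cite{FM17} used a weighted form of it as a dual witness for the bisection SDP. Robust recovery above the threshold was achieved for two groups in \cite{DdNS21}, and then simplified and generalized by Mohanty, Raghavendra, and Wu \cite{MRW24}. The latter is the work closest to ours. We take from it the idea of testing the Bethe Hessian on the community vector propagated along walks of constant length. The factorization \eqref{eq:factor} of the resulting quadratic form also appears in Stephan and Zhu \cite{SZ25}.

To limit the negative spectrum of the Bethe Hessian, \cite{MRW24,SZ25} and the recent papers \cite{DM26,HHM26} combine the Ihara--Bass formula with the theorem of Bordenave, Lelarge, and Massouli\'e \cite{BLM18}, while \cite{FM17} adapts the proof of that theorem. This route requires no edits to the graph, but it again depends on a long trace computation. The zero-freeness method of \cite{MR25} avoids such computations and loses constant factors, which we cannot afford here. Our contribution is the direct proof of Theorem~\ref{thm:psd}, which makes both the trace method and Ihara--Bass unnecessary for Theorem~\ref{thm:main}.

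That proof draws on several older ideas. Controlling an inverse under low-rank updates by means of a slowly moving shift is the barrier method of Batson, Spielman, and Srivastava \cite{BSS12}, which Srivastava and Vershynin \cite{SV13} applied to random updates. The recursion for our potential is the one obeyed by the susceptibility of the random graph process \cite{SW07,JL08}. Using concentration to upgrade a weak lower bound on a probability is a familiar device; see \cite{Fri90}. Finally, the routine Lemmas~\ref{lem:stats} and~\ref{lem:trim} follow the corresponding arguments of \cite{BMR21}, and we prove them in full.

\section{Technical Overview}

\paragraph{Notation.}
We write $\langle X,Y\rangle=\Tr X^\top Y$, and use $\|\cdot\|_F$ and $\|\cdot\|$ for the Frobenius and operator norms. The standard basis vectors are $e_u$, and $s_+=\max(s,0)$. ``With high probability'' means with probability $1-o(1)$ as $n\to\infty$. Implicit constants may always depend on the model parameters.

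\subsection{The Certificate}

From a solution of the SDP on $G$ we form a vector $z$ of linear polynomials, in which $z_u$ sums a function of the labels at the ends of all length-$m$ paths from $u$. The quadratic form $z^\top\cH_Gz$ is a combination of small subgraph counts, so the constraints determine its pseudoexpectation. Above the threshold this value is $-\Omega(n)$ for some $t$ with $dt^2<1$. On a trimmed graph the entries of $\pE zz^\top$ are bounded, so the value stays negative after a small linear number of edits. In the null model this contradicts Theorem~\ref{thm:psd}.

\subsection{Where the Threshold Comes From}

Here is the heuristic behind Theorem~\ref{thm:psd}. On a forest, $R=\cH^{-1}$ has entries $t^{\mathrm{dist}(u,v)}$. An edge $uv$ joining two components changes $R$ by $t(r_ur_v^\top+r_vr_u^\top)$, where $r_u=Re_u$. For random $u$ and $v$, the mean of this change involves only the all-ones direction, and the term $\frac dn\J$ compensates for it. Its mean squared norm is about $2t^2\phi^2$, where $\phi=\|R\|_F^2/n$. Each edge should therefore raise $\phi$ by $2t^2\phi^2/n$, and so lower $1/\phi$ by $2t^2/n$. After $dn/2$ edges we expect $1/\phi=1-dt^2$, which is positive exactly when $dt^2<1$.

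For general graphs the update formula survives as an inequality, provided that the $2\times2$ block of $R$ at $u,v$ is at most the identity. We refuse the edges for which this fails. A penalty on large diagonal entries keeps refusals rare, and a small shift at each step absorbs all the error terms.

Section~\ref{sec:sbm} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:psd}. Section~\ref{sec:barrier} proves Theorem~\ref{thm:psd} and can be read on its own.

\section{The Stochastic Block Model}\label{sec:sbm}

\subsection{Local Statistics}

\begin{lemma}\label{lem:stats}
Let $(\bG,\bx)$ be drawn from any block model, including $\mathcal G(n,d/n)$. For fixed $(H,S,\tau)$ and $\delta>0$, with high probability
\[
p_{H,S,\tau}(\bG,\bx)=d^{|E(H)|}L_{H,S,\tau}\,n^{\chi(H)}\pm\delta n^{c(H)},
\]
and there are $O(n^{c(H)})$ homomorphisms from $H$ to $\bG$.
\end{lemma}

\begin{proof}
The statistic is a sum of indicators, one for each injection $V(H)\to[n]$, and each has mean $(d/n)^{|E(H)|}L_{H,S,\tau}$. Its expectation is thus the stated main term up to $O(n^{\chi(H)-1})$. Injections with disjoint images give independent indicators. If two images meet, the two copies of $H$ form one of finitely many graphs $H'$ with $c(H')\le2c(H)-1$, and such pairs contribute $O(n^{\chi(H')})$ to the variance. So the variance is $O(n^{2c(H)-1})$, and Chebyshev's inequality gives the first claim. The second follows because each homomorphism is an embedding of one of finitely many quotients of $H$, none of which has more components than $H$.
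\end{proof}

\subsection{Distinguishing}

The next statement is deterministic.

\begin{proposition}\label{prop:cert}
Suppose $d>d_{\mathrm{KS}}$. There are constants $m\in\mathbb N$, $\epsilon,\delta_0,C>0$, and $t$ with $dt^2<1$, such that the following holds for large $n$ and every $B$. If $G$ has maximum degree at most $B$, and $\LS(2,2m+1)$ is feasible on $G$ with tolerance $\delta_0$, then some $Y\succeq0$ satisfies
\[
\max_{u,v}|Y_{u,v}|\le CB^{2m}
\qquad\text{and}\qquad
\big\langle Y,\ \cH_G+\epsilon I+\tfrac dn\J\big\rangle\le-\epsilon n.
\]
\end{proposition}

\begin{proof}
Put $\lambda=\lambda_2$, $\mu=d\lambda$, $\theta=d\lambda^2$, and $\nu=\sum_{i\ge0}\theta^{-i}$. Note that $\theta>1$ and $\mu^2=d\theta>1$. By reversibility there is $f\in\mathbb R^k$ with $Tf=\lambda f$, $\sum_i\pi(i)f(i)=0$, and $\sum_i\pi(i)f(i)^2=1$. Given a feasible $\pE$, define
\[
y_u=\sum_if(i)x_{u,i},\qquad
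z_u=\mu^{-m}\sum_{(u=u_0,u_1,\dots,u_m)}y_{u_m},\qquad
Y=\pE\,zz^\top\succeq0,
\]
where the second sum is over self-avoiding paths in $G$. With $C=\|f\|_1^2$ we have $|\pE\,y_uy_v|\le C$, and hence $|Y_{u,v}|\le CB^{2m}$.

\medskip\noindent\emph{Patterns.}
The inner products of $Y$ with $I$, $\Delta_G$, $A_G$, and $\J$ are sums over ordered pairs of paths, together with an oriented edge in the case of $\Delta_G$ and $A_G$. Group the terms according to which of their vertices coincide. Each such \emph{pattern} determines a graph $H$ with at most $2m+1$ edges, in which the two paths end at vertices $a$ and $b$. The pattern contributes $\mu^{-2m}w$, where
\[
w=\sum_{\varphi\in\Emb(H,G)}\pE\,y_{\varphi(a)}y_{\varphi(b)}.
\]
If $H$ is a tree, the summand in $L_{H,S,\tau}$ is the law of the stationary Markov chain with transition matrix $T$, indexed by $H$. The constraints \eqref{eq:sdp} therefore give the following.
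\begin{enumerate}
\item[(a)] If $H$ is a tree and $a,b$ are at distance $r\ge1$, then $w=(d^{|E(H)|}\lambda^r\pm C\delta_0)n$.
\item[(b)] If $H$ consists of two disjoint paths, one ending at $a$ and one at $b$, then $|w|\le C\delta_0n^2$, since $f$ has mean zero.
\item[(c)] Always $|w|\le C|\Emb(H,G)|$. By the constraint with $S=\emptyset$, this is at most $C(d^{|E(H)|}+\delta_0)n$ if $H$ is a tree, and at most $C\delta_0n+O_m(1)$ if $H$ is connected and has a cycle.
\end{enumerate}
Take $n\ge1/\delta_0$. Write $\simeq$ for equality up to $O(\theta^{-m})+O_m(\delta_0)$, where only the second implicit constant may depend on $m$. By (b) and (c), $\langle Y,\J\rangle/n^2\simeq0$.

In the other three inner products all patterns are connected, so by (c) only trees matter. Call $\mu^{-2m}d^{|E(H)|}\lambda^r$ the \emph{weight} of a tree pattern. By (a), its contribution divided by $n$ is $\simeq$ its weight when $a\ne b$. The lists below contain just three tree patterns with $a=b$, each with at most $m+1$ edges. For these, the weight and the contribution divided by $n$ are both $\simeq0$, by (c) and the identity $\mu^{-2m}d^m=\theta^{-m}$. It remains to add up weights.

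\medskip\noindent\emph{The identity.}
Two paths from the same vertex $u$ form a tree exactly when they share their first $i$ edges, for some $0\le i\le m$, and are disjoint afterwards. Then $|E(H)|=2m-i$ and $r=2m-2i$, so the weight is $\theta^{-i}$. Hence
\[
\langle Y,I\rangle/n\simeq\nu.
\]

\noindent\emph{The degree matrix.}
Now we also choose a neighbor $v$ of $u$. It may be a new vertex, which multiplies the weight by $d$. Otherwise, in a tree, it is the second vertex of one of the paths. This leaves the weight unchanged and can happen in two ways if $i=0$, and in one way if $i\ge1$. Hence
\[
\langle Y,\Delta_G\rangle/n\simeq d\nu+\nu+1.
\]

\noindent\emph{The adjacency matrix.}
Here the paths start at the two ends of an edge $uv$. If neither begins with this edge, the tree is a path of length $2m+1$ from $a$ to $b$, of weight $\mu$. If both do, it is a path of length $2m-1$, of weight $\mu^{-1}$. If only the path from $u$ does, then two paths of lengths $m-1$ and $m$ continue from $v$, and they share $i-1$ edges for some $1\le i\le m$. Then $|E(H)|=2m+1-i$ and $r=2m+1-2i$, so the weight is $\mu\theta^{-i}$. The last case is symmetric. Hence
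\[
\langle Y,A_G\rangle/n\simeq\mu+\mu^{-1}+2\mu(\nu-1).
\]

\noindent\emph{Choosing the constants.}
Let $\omega=(d\nu+1)/\mu^2$. Since $d\nu/\mu^2=\nu/\theta=\nu-1$, we have $\omega=\nu-1+\mu^{-2}<\nu$. So we can fix $s>1$ with $s\omega<\nu$ and $s^2<\theta$. Set $t=s/\mu$, so that $dt^2=s^2/\theta<1$. The last three displays give
\begin{equation}\label{eq:factor}
(1-t^2)\langle Y,\cH_G\rangle/n\simeq\nu-s(\nu+\omega)+s^2\omega=(1-s)(\nu-s\omega)<0.
\end{equation}
Define $\epsilon>0$ by $(1-s)(\nu-s\omega)=-(1-t^2)(\nu+2)\epsilon$. Then $\langle Y,\cH_G+\epsilon I+\frac dn\J\rangle/n\simeq-2\epsilon$. Neither $t$ nor $\epsilon$ depends on $m$ or $\delta_0$, so taking first $m$ large and then $\delta_0$ small makes the error less than $\epsilon$.
\end{proof}

\subsection{Robustness}

\begin{lemma}\label{lem:trim}
Fix integers $D,B\ge1$, and let $\rho=B^{-D-1}$. In any block model, with high probability the following holds for all $\widetilde G\approx_\rho\bG$. If $G^*$ is obtained by trimming $\widetilde G$ at $B$, then
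\begin{enumerate}
\item[(i)] $\bG$ and $G^*$ differ in $O(B^{-D}n)$ edges;
\item[(ii)] $|\pE\,p_{H,S,\tau}(\bG,x)-\pE\,p_{H,S,\tau}(G^*,x)|=O(B^{-1/2}n^{c(H)})$ for every pseudoexpectation $\pE$ and every $(H,S,\tau)$ appearing in $\LS(2,D)$.
\end{enumerate}
The implicit constants do not depend on $B$.
\end{lemma}

\begin{proof}
(i) Let $\deg(v)$ be the degree of $v$ in $\bG$, and let $j(v)$ count the inserted edges at $v$. If $v$ has degree greater than $B$ in $\widetilde G$, then either $\deg(v)>B/2$ or $\deg(v)\le j(v)$. Trimming thus removes at most
\[
\sum_v2j(v)+\sum_{v:\,\deg(v)>B/2}\deg(v)\le4\rho n+(2/B)^D\sum_v\deg(v)^{D+1}
\]
edges. The last sum counts homomorphisms from a star, so it is $O(n)$ by Lemma~\ref{lem:stats}.

(ii) Since $\pE$ maps monomials into $[-1,1]$, it suffices to count the embeddings of $H$ that are gained or lost in passing from $\bG$ to $G^*$. A gained embedding uses an inserted edge. To specify it, choose an edge of $H$ and its image among the inserted edges, then the image of one vertex in each other component, and extend along edges of $G^*$. There are at most $2D\rho n\cdot n^{c(H)-1}\cdot B^D=2Dn^{c(H)}/B$ ways to do this.

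A lost embedding sends some $a\in V(H)$ into the set $W$ of endpoints of deleted edges, and $|W|=O(B^{-D}n)$ by (i). Fix $a$, and let $h(v)$ count the embeddings in $\bG$ that send $a$ to $v$. Then $\sum_vh(v)^2$ is at most the number of homomorphisms from two copies of $H$ glued at $a$, which is $O(n^{2c(H)-1})$ by Lemma~\ref{lem:stats}. By Cauchy--Schwarz, $\sum_{v\in W}h(v)=O(B^{-D/2}n^{c(H)})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $m,\epsilon,\delta_0,C,t$ from Proposition~\ref{prop:cert}. Set $D=2m+1$, $\delta=\delta_0/2$, and $\rho=B^{-D-1}$ for a large constant $B$. We first require that the bound in Lemma~\ref{lem:trim}(ii) be at most $\frac\delta2n^{c(H)}$. Let $G^*$ be the trimming of an arbitrary $\widetilde G\approx_\rho\bG$. The assertions below hold with high probability, simultaneously for all such $G^*$.

If $(\bG,\bx)\sim\Planted$, then by Lemma~\ref{lem:stats} evaluation at $\bx$ is a solution on $\bG$ with tolerance $\delta/2$. By Lemma~\ref{lem:trim}(ii) it is a solution on $G^*$ with tolerance $\delta$.

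Now let $\bG\sim\Null$, and let $F$ be the graph given by Theorem~\ref{thm:psd}. Suppose that the SDP is feasible on $G^*$, even with the larger tolerance $\delta_0$, and take $Y$ from Proposition~\ref{prop:cert}. By Lemma~\ref{lem:trim}(i), $F$ and $G^*$ differ in $O(B^{-2m-1}n)+4n^{3/4}$ edges. Changing one edge changes four entries of the Bethe Hessian, each by at most $1/(1-t^2)$. Therefore
\[
0\le\big\langle Y,\ \cH_F+\epsilon I+\tfrac dn\J\big\rangle
\le-\epsilon n+\frac{4CB^{2m}}{1-t^2}\Big(O(B^{-2m-1}n)+4n^{3/4}\Big)
=-\epsilon n+O(n/B)+o(n).
\]
For a large enough constant $B$ this is a contradiction, so every $G^*$ is rejected. The untrimmed graph $\bG$ is rejected too, because a solution on $\bG$ with tolerance $\delta$ would be a solution on its trimming with tolerance $\delta_0$. \qed

\section{Positivity of the Bethe Hessian}\label{sec:barrier}

It remains to prove Theorem~\ref{thm:psd}. Call a graph \emph{good} if it satisfies \eqref{eq:good}. Throughout this section $n$ is large, and implicit constants depend only on $d,t,\epsilon$.

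\subsection{Adding One Edge}

The Bethe Hessian of the empty graph is $I$. Inserting an edge $uv$ adds to it the matrix
\[
U(\Sigma^{-1}-I)U^\top,\qquad\text{where}\quad U=\begin{pmatrix}e_u&e_v\end{pmatrix}\quad\text{and}\quad\Sigma=\begin{pmatrix}1&t\\t&1\end{pmatrix}.
\]
The following lemma bounds the effect on the inverse. It is a case of the operator Jensen inequality \cite{HP82}, and we prove it directly.

\begin{lemma}\label{lem:edge}
If $Q\succ0$ and $U^\top QU\preceq I$, then $Q^{-1}+U(\Sigma^{-1}-I)U^\top$ is positive definite, and
\[
\big(Q^{-1}+U(\Sigma^{-1}-I)U^\top\big)^{-1}\preceq Q+tQ(e_ue_v^\top+e_ve_u^\top)Q.
\]
\end{lemma}

\begin{proof}
Let $V=Q^{1/2}U$, so that $P\triangleq I-VV^\top\succeq0$. After conjugating by $Q^{\pm1/2}$, we must show that $P+V\Sigma^{-1}V^\top$ is positive definite, with inverse at most $P+V\Sigma V^\top$. Since $\Sigma^{-1}\succeq I/2$, we have $P+V\Sigma^{-1}V^\top\succeq I/2$. The bound on the inverse follows by taking a Schur complement in
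\[
\begin{pmatrix}P+V\Sigma V^\top&I\\I&P+V\Sigma^{-1}V^\top\end{pmatrix}
=\begin{pmatrix}P&P\\P&P\end{pmatrix}
+\begin{pmatrix}V\Sigma^{1/2}\\V\Sigma^{-1/2}\end{pmatrix}
\begin{pmatrix}V\Sigma^{1/2}\\V\Sigma^{-1/2}\end{pmatrix}^{\!\top}\succeq0.\qedhere
\]
\end{proof}

\subsection{The Process and Its Potential}

\paragraph{Choosing parameters.}
Set
\[
N=\Big\lfloor\frac{dn}2\Big\rfloor,\qquad
\alpha=\frac1{1+\epsilon/2},\qquad
\eta=\frac\epsilon{2d},\qquad
K=\frac2{1-dt^2},\qquad
Z=\frac{2\eta}nI+\frac2{n^2}\J.
\]
The matrix $Z$ is the shift applied at each step. Note that $NZ\preceq\frac\epsilon2I+\frac dn\J$.

\paragraph{The process.}
Draw a sequence of independent, uniformly random pairs from $[n]^2$. We use the first $N$ to build graphs $F_0\subset\cdots\subset F_N$, starting from the empty graph, in such a way that
\[
R_i\triangleq\big(\cH_{F_i}+\tfrac\epsilon2I+iZ\big)^{-1}
\]
always exists and is positive definite. Initially $R_0=\alpha I$. Given $F_i$, let $Q_i=(R_i^{-1}+Z)^{-1}$. Call a pair $(u,v)$ \emph{admissible} if $u\ne v$, $uv\notin E(F_i)$, and $U^\top Q_iU\preceq I$. If the $(i+1)$st pair is admissible, add it as an edge to form $F_{i+1}$. Otherwise \emph{refuse} it, and set $F_{i+1}=F_i$. By Lemma~\ref{lem:edge}, $R_{i+1}\succ0$ in either case. In particular, $F_N$ is always good.

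\paragraph{The potential.}
For $R\succeq0$ define
\[
\Phi(R)\triangleq1-\alpha^2+\frac1n\|R\|_F^2+n^{-2/3}\sum_{w\in[n]}(R_{w,w}-\alpha)_+^2.
\]
Then $\Phi(R_0)=1$ and $\Phi\ge1-\alpha^2>0$. Moreover $\Phi$ is monotone, because $0\preceq R\preceq R'$ implies $R_{w,w}\le R'_{w,w}$ and $\|R\|_F^2\le\langle R,R'\rangle\le\|R'\|_F^2$.

\begin{lemma}\label{lem:drift}
Condition on the first $i<N$ pairs, and suppose $\Phi(R_i)\le K$. Then the next pair is refused with probability $O(n^{-1/3})$, and
\[
\E\,\Phi(R_{i+1})\le\Phi(R_i)+\frac{2t^2}n\Phi(R_i)^2.
\]
\end{lemma}

\begin{proof}
Write $R=R_i$ and $Q=Q_i$. Since $Q\preceq R$, we have $\Phi(Q)\le\Phi(R)\le K$.

\medskip\noindent\emph{Refusals.}
Let $\beta=(1-\alpha)/2$. If $Q_{u,u},Q_{v,v}\le\alpha+\beta$ and $|Q_{u,v}|\le\beta$, then $U^\top QU\preceq I$. As $\Phi(Q)\le K$, at most $Kn^{2/3}/\beta^2$ diagonal entries of $Q$ exceed $\alpha+\beta$, and at most $Kn/\beta^2$ entries exceed $\beta$ in absolute value. Loops and existing edges account for $O(n)$ further pairs. So the symmetric indicator matrix $\Gamma$ of inadmissible pairs has $O(n^{5/3})$ ones. This proves the first claim, and shows that $\|\Gamma\|\le\|\Gamma\|_F=O(n^{5/6})\le\eta n/2$.

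\medskip\noindent\emph{The mean.}
Let $(u,v)$ be the next pair. Put $X=t(e_ue_v^\top+e_ve_u^\top)$ if it is admissible, and $X=0$ otherwise. By Lemma~\ref{lem:edge},
\[
0\prec R_{i+1}\preceq R'\triangleq Q+QXQ,
\qquad\text{and we have}\qquad
\E X=\frac{2t}{n^2}(\J-\Gamma)\preceq Z-\frac\eta nI.
\]
The eigenvalues of $Q^{1/2}ZQ^{1/2}$ are less than one, and $(1-s)^{-1}\ge1+s$ for $s<1$. Hence $R=(Q^{-1}-Z)^{-1}\succeq Q+QZQ$, and so
\[
0\preceq\E R'\preceq R-\frac\eta nQ^2.
\]
Thus the diagonal of $\E R'$ is at most that of $R$. Also, since $R\succeq Q$,
\[
\|\E R'\|_F^2\le\langle R,\E R'\rangle\le\|R\|_F^2-\frac\eta n\langle R,Q^2\rangle\le\|R\|_F^2-\frac\eta n\Tr Q^3.
\]
We conclude that
\begin{equation}\label{eq:mean}
\Phi(\E R')\le\Phi(R)-\eta n^{-2}\Tr Q^3.
\end{equation}

\noindent\emph{The variance.}
Both $\psi(s)=s^2$ and $\psi(s)=(s-\alpha)_+^2$ satisfy $\psi(s+h)\le\psi(s)+\psi'(s)h+h^2$, and therefore $\E\psi(\xi)\le\psi(\E\xi)+\Var\xi$ for any bounded random variable $\xi$. Applying this to each entry of $R'$,
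\[
\E\,\Phi(R')\le\Phi(\E R')+\frac1n\E\|QXQ\|_F^2+n^{-2/3}\sum_w\E(QXQ)_{w,w}^2.
\]
With $q_u=Qe_u$, the matrix $QXQ$ is either zero or $t(q_uq_v^\top+q_vq_u^\top)$. Summing over all pairs, admissible or not, gives
\begin{align*}
\E\|QXQ\|_F^2&\le\frac{2t^2}{n^2}\sum_{u,v}\big(\|q_u\|^2\|q_v\|^2+\langle q_u,q_v\rangle^2\big)=\frac{2t^2}{n^2}\big(\|Q\|_F^4+\Tr Q^4\big),\\
\sum_w\E(QXQ)_{w,w}^2&\le\frac4{n^2}\sum_{w,u,v}Q_{w,u}^2Q_{w,v}^2=\frac4{n^2}\sum_w\big((Q^2)_{w,w}\big)^2\le\frac4{n^2}\Tr Q^4.
\end{align*}
Now $\|Q\|_F^2\le n\Phi(R)\le Kn$, so $\Tr Q^4\le\|Q\|\Tr Q^3\le\sqrt{Kn}\,\Tr Q^3$. By monotonicity of $\Phi$,
\[
\E\,\Phi(R_{i+1})\le\E\,\Phi(R')\le\Phi(\E R')+\frac{2t^2}n\Phi(R)^2+6\sqrt K\,n^{-13/6}\Tr Q^3.
\]
For large $n$, the last term is absorbed by the negative term in \eqref{eq:mean}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:psd}}

\paragraph{Few refusals, with constant probability.}
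Let $\sigma$ be the first $i\le N$ with $\Phi(R_i)>K$, or $N$ if there is none. On the event $i<\sigma$, Jensen's inequality and Lemma~\ref{lem:drift} give, conditionally on the first $i$ pairs,
\[
\E\frac1{\Phi(R_{i+1})}\ge\frac1{\Phi(R_i)\big(1+2t^2\Phi(R_i)/n\big)}\ge\frac1{\Phi(R_i)}-\frac{2t^2}n.
\]
Summing over $i$ yields $\E[1/\Phi(R_\sigma)]\ge1-dt^2=2/K$. On the other hand,
\[
\E\frac1{\Phi(R_\sigma)}\le\frac1K+\frac{\mathbb P[\Phi(R_\sigma)\le K]}{1-\alpha^2}.
\]
So with probability at least $(1-\alpha^2)/K$ we have $\Phi(R_\sigma)\le K$, and in that case $\sigma=N$. By Lemma~\ref{lem:drift}, the expected number of refusals among the first $\sigma$ pairs is $O(n^{2/3})$. Markov's inequality now shows that, with probability at least $(1-\alpha^2)/K-o(1)$, at most $n^{3/4}$ of the $N$ pairs are refused.

\paragraph{From constant to high probability.}
Let $\bG_j$ be the simple graph formed by the first $j$ pairs, ignoring loops and repetitions. Let $\xi$ be the least number of edge changes that make $\bG_N$ good. Since $F_N$ is good, $\mathbb P[\xi\le n^{3/4}]$ is bounded away from zero. Changing one of the $N$ independent pairs changes $\xi$ by at most $2$, so the Efron--Stein inequality gives $\Var\xi\le2N$. By Chebyshev's inequality, $|\xi-\E\xi|\le n^{3/4}$ with high probability. This event must intersect the event $\xi\le n^{3/4}$. Hence $\E\xi\le2n^{3/4}$, and $\xi\le3n^{3/4}$ with high probability.

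Finally, let $N'$ be an independent Poisson variable with mean $-\frac{n^2}2\log(1-\frac dn)=\frac{dn}2+O(1)$. Each possible edge appears in $\bG_{N'}$ independently with probability $d/n$, so $\bG_{N'}\sim\mathcal G(n,d/n)$. This graph differs from $\bG_N$ in at most $|N'-N|$ edges, and $|N'-N|\le n^{3/4}$ with high probability. It is therefore, with high probability, within $4n^{3/4}$ edges of a good graph. \qed

\end{document}
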